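\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\cN}{\mathrel{\mathcal{N}}}

\title{Generalized Qualitative Probability:\\
a short proof of the representation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lehmann's theorem, that every generalized qualitative probability comes from
preferences satisfying his postulates, is given a short proof from the
definitions. The preferences are obtained from the lifting rule of Dubois,
Fargier and Prade, and one cancellation law replaces the theory of negligible
events. The converse is shown to need a condition on null events, and is proved
under that condition.
\end{abstract}

\section{INTRODUCTION}

In~\cite{Lehmann}, Lehmann weakened Savage's postulates~\cite{Savage} so as to
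allow incomparable acts and conditioning on negligible events. He called the
resulting orderings of events \emph{generalized qualitative probabilities}. His
main result, Theorem~1 there, says that each such ordering is defined by some
system of preferences obeying the postulates.

His argument rests on a relation $\ll$ of negligibility between arbitrary
events. Lemmas~14 and~15 of~\cite{Lehmann} list nineteen properties of $\leq$
and $\ll$, most of which are said to be needed, the central one being that
$\ll$ is modular. These properties are stated without proof, and the
verification of the postulates is deferred to a full paper. We know of no
published completion of that argument, and of no other proof.

The proof given here is complete and uses neither $\ll$ nor modularity. Three
observations make it short.
\begin{itemize}
\item
Two acts can be compared by comparing the event on which the first is at least
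as good as the second with the event on which the second is at least as good as
the first. This is the \emph{lifting rule} of Dubois, Fargier and
Prade~\cite{DFP97}, also known as likely dominance~\cite{DFP03}. Fargier and
Perny~\cite[Section~5]{FP99} suggested that it might be compatible with
generalized qualitative probability. Since ties are counted on both sides, the
rule needs no separate clause for negligible events.
\item
The rule is not transitive in general~\cite{DFP97,FP99}. Here the acts are bets,
and one may cancel either the states where two bets both lose or the states
where they both win. In a chain of three bets, the middle one selects a
cancellation that works for both comparisons. This is the main new step.
\item
Once transitivity is known, the postulates that relate different conditioning
events follow from the same cancellation law, by splicing two acts. Splicing is
a standard device, used for instance in~\cite[Lemma~3]{Lehmann}.
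\end{itemize}
Sections~\ref{sec:pref} and~\ref{sec:gqp} give the definitions, all due to
Lehmann. The whole proof is in Section~\ref{sec:proof}.
Section~\ref{sec:further}, which the proof does not use, compares the
construction with Lehmann's and treats the converse.

\section{PREFERENCES UNDER UNCERTAINTY}
\label{sec:pref}

Events are the subsets of a non-empty set $S$ of states, and acts are the
functions from $S$ to a set $F$ of consequences. A consequence is identified
with the corresponding constant act. We write $f =_A g$ when $f$ and $g$ agree
at every state of $A$.

A \emph{preference structure} assigns to each event $A$ a binary relation
$\leq_A$ on acts, with symmetric part $\sim_A$ and strict part $<_A$. The event
$A$ is \emph{null} if $f \leq_A g$ for all $f,g$. For disjoint $A$ and $B$, the
notation $A \cN B$ means that $\leq_{A\cup B}$ and $\leq_B$ are the same
relation. For consequences, $d<c$ means that $d <_A c$ for every non-null $A$.
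The postulates are the following.
\begin{description}
\item[(Q1)] Each $\leq_A$ is transitive.
\item[(Q2)] If $f =_A g$, then $f \sim_A g$.
\item[(Q3)] If $A\cap B=\emptyset$, $f \leq_A g$ and $f \sim_B g$, then
$f \leq_{A\cup B} g$.
\item[(Q4)] If $A\cap B=\emptyset$, $f \leq_{A\cup B} g$ and $f \sim_B g$, then
$f \leq_A g$ or $A \cN B$.
\item[(Q5)] If $c,d$ are constants, $A$ is not null and $c \leq_A d$, then
$c \leq_B d$ for every $B$.
\item[(Q6)] Some constants $c,d$ satisfy $d<c$.
\end{description}

\section{GENERALIZED QUALITATIVE PROBABILITY}
\label{sec:gqp}

Preferences order events through bets. Let $w_A^{c,d}$ be the act equal to $c$
on $A$ and to $d$ elsewhere.

\begin{definition}
\label{def:defines}
The relation on events \emph{defined} by a preference structure is given by:
$A\leq B$ iff $w_A^{c,d} \leq_{A\cup B} w_B^{c,d}$ whenever $d<c$.
\end{definition}

The structure has property (R) if the truth of
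$w_A^{c,d} \leq_{A\cup B} w_B^{c,d}$ is the same for all pairs $d<c$. The
relations to be represented are these.

\begin{definition}
\label{def:gqp}
A \emph{generalized qualitative probability} (g.q.p.) is a reflexive and
transitive relation $\leq$ on events such that:
\begin{description}
\item[(G1)] if $D\cap(A\cup B)=\emptyset$ and $A\leq B$, then
$A\cup D\leq B\cup D$;
\item[(G2)] if $D\cap(A\cup B)=\emptyset$, $A\cup D\leq B\cup D$ and
$B\cup D\not\leq D$, then $A\leq B$;
\item[(G3)] if $A\cap B=\emptyset$, $A\leq B$ and $A\cup B\leq A$, then
$B\leq\emptyset$;
\item[(G4)] $\emptyset\leq A$ for every $A$.
\end{description}
\end{definition}

\section{REPRESENTATION OF GENERALIZED QUALITATIVE PROBABILITY}
\label{sec:proof}

Only three facts about a g.q.p.\ are needed, the third being the cancellation
law. Variants of them appear among the statements listed
in~\cite[Lemmas~14 and~15]{Lehmann}.

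\begin{lemma}
\label{le:basic}
Let $\leq$ be a g.q.p.
\begin{itemize}
\item[(a)] If $A\subseteq B$, then $A\leq B$.
\item[(b)] If $A\cap B=\emptyset$, $A\cup B\leq A$ and $A\cup B\leq B$, then
$A\cup B\leq\emptyset$.
\item[(c)] If $R\cap(X\cup Y)=\emptyset$, then
\[
X\cup R\leq Y\cup R \iff X\leq Y \ \text{ or } \ X\cup Y\cup R\leq R .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (G1), add $A$ to both sides of $\emptyset\leq B-A$.

(b) We have $A\leq A\cup B\leq B$, so (G3) gives $A\cup B\leq B\leq\emptyset$.

(c) The first alternative implies the left side by (G1). The second implies it
by (a), since $X\cup R\leq X\cup Y\cup R\leq R\leq Y\cup R$. Conversely, suppose
$X\cup R\leq Y\cup R$ and $X\not\leq Y$. By (G2), $Y\cup R\leq R$. Adding $X-Y$
to both sides gives the first step of
\[
X\cup Y\cup R \;\leq\; (X-Y)\cup R \;\leq\; X\cup R \;\leq\; Y\cup R \;\leq\; R .
\qedhere
\]
\end{proof}

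Part (a) will be used without mention. We can now prove Lehmann's theorem.

\begin{theorem}
\label{the:main}
Every g.q.p.\ is defined by a preference structure, with two consequences, that
satisfies (Q1)--(Q6) and (R).
\end{theorem}

\begin{proof}
Let $F=\{0,1\}$, write $[f\geq g]_D=\{s\in D \mid f(s)\geq g(s)\}$, and put
\begin{equation}
\label{eq:lift}
f\leq_D g \iff [f\geq g]_D \;\leq\; [g\geq f]_D .
\end{equation}
This depends only on the values of $f$ and $g$ on $D$. When $f=_D g$ it reads
$D\leq D$, which gives (Q2).

\medskip\noindent\emph{Constants and bets.}
The comparison $0\leq_D 1$ reads $\emptyset\leq D$, and $1\leq_D 0$ reads
$D\leq\emptyset$. If $D\leq\emptyset$, then $X\leq D\leq\emptyset\leq Y$ for all
$X,Y\subseteq D$. Hence
\[
D \text{ is null} \iff 1\leq_D 0 \iff D\leq\emptyset .
\]
Thus $0<_D 1$ for every non-null $D$, which gives (Q5) and (Q6). If
$S\leq\emptyset$, then $\leq$ and all the $\leq_D$ are universal relations, and
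the theorem is trivial. Otherwise $0<1$ is the only strict pair, so (R) holds.
Moreover $w_A^{1,0}\leq_{A\cup B}w_B^{1,0}$ reads $A\leq B$, so the structure
defines $\leq$.

\medskip\noindent\emph{Postulate (Q1).}
Fix $D$, which we may assume is not null. Let $W_f$ and $L_f$ be the parts of
$D$ on which $f$ is $1$ and $0$ respectively. Then
\begin{align*}
[f\geq g]_D &= W_f\cup(L_f\cap L_g) = L_g\cup(W_f\cap W_g),\\
[g\geq f]_D &= W_g\cup(L_f\cap L_g) = L_f\cup(W_f\cap W_g),
\end{align*}
and these two events cover $D$. Cancelling $L_f\cap L_g$, or $W_f\cap W_g$, by
Lemma~\ref{le:basic}(c), we obtain two descriptions of the same relation:
\begin{align}
f\leq_D g &\iff W_f\leq W_g \ \text{ or } \ D\leq L_f\cap L_g, \label{eq:win}\\
f\leq_D g &\iff L_g\leq L_f \ \text{ or } \ D\leq W_f\cap W_g. \label{eq:lose}
\end{align}
Suppose $f\leq_D g\leq_D h$. Since $D\not\leq\emptyset$,
Lemma~\ref{le:basic}(b) shows that $D\not\leq L_g$ or $D\not\leq W_g$. In the
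first case, \eqref{eq:win} gives $W_f\leq W_g\leq W_h$, and then $f\leq_D h$. In
the second case, \eqref{eq:lose} gives $L_h\leq L_g\leq L_f$, and then
$f\leq_D h$.

\medskip\noindent\emph{Postulates (Q3) and (Q4).}
Let $A$ and $B$ be disjoint. Lemma~\ref{le:basic}(c), with $X=[f\geq g]_A$,
$Y=[g\geq f]_A$ and $R=B$, says that whenever $f=_B g$,
\begin{equation}
\label{eq:cancel}
f\leq_{A\cup B} g \iff f\leq_A g \ \text{ or } \ A\cup B\leq B .
\end{equation}
The same holds with $A$ and $B$ exchanged. Now let $f,g$ be arbitrary, and let
$h$ equal $g$ on $A$ and $f$ elsewhere. Since $f=_B h$ and $h=_A g$, the two
forms of \eqref{eq:cancel} give
\begin{align}
f\leq_{A\cup B} h &\iff f\leq_A g \ \text{ or } \ A\cup B\leq B, \label{eq:fh}\\
h\leq_{A\cup B} g &\iff f\leq_B g \ \text{ or } \ A\cup B\leq A, \label{eq:hg}
\end{align}
and also the same two equivalences with all comparisons of acts reversed.

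Suppose $f\sim_B g$. By \eqref{eq:hg} and its reverse, $h\sim_{A\cup B}g$. By
(Q1) we may therefore replace $h$ by $g$ in \eqref{eq:fh}. This proves (Q3). It
also proves (Q4), once we show that $A\cup B\leq B$ implies $A\cN B$.

So suppose $A\cup B\leq B$, with $f,g$ again arbitrary. By \eqref{eq:fh} and its
reverse, $f\sim_{A\cup B}h$, so we may replace $h$ by $f$ in \eqref{eq:hg}. The
alternative $A\cup B\leq A$ there may be dropped: by Lemma~\ref{le:basic}(b) it
makes $B$ null, and so implies $f\leq_B g$. Hence $f\leq_{A\cup B}g$ iff
$f\leq_B g$, that is, $A\cN B$.
\end{proof}

One may prefer to read (Q6) as demanding $d<_A c$ for at least one event $A$, or
for $A=S$. The structure above meets that demand for every g.q.p.\ except the
universal relation, since $S\not\leq\emptyset$ gives $0<_S 1$. Under that reading
the exception is unavoidable, because $d<_A c$ forces $A\not\leq\emptyset$ in
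Definition~\ref{def:defines}.

\section{FURTHER RESULTS}
\label{sec:further}

\subsection{COMPARISON WITH LEHMANN'S PREFERENCES}

In the notation above, the structure proposed in~\cite{Lehmann} puts $f$ below
$g$, given $D$, iff $W_f\leq W_g$ or $W_f\ll D$. Here $W_f\ll D$ means
$D\not\leq\emptyset$ and $D\leq L_f$. This is the same structure as
\eqref{eq:lift}. Indeed, both relations are universal when $D\leq\emptyset$. For
other $D$, use \eqref{eq:win} and note that $D\leq L_f\cap L_g$ implies
$D\leq L_f$, which in turn implies
\[
[f\geq g]_D\;\leq\; D\;\leq\; L_f\;\leq\;[g\geq f]_D .
\]
The proof of Theorem~\ref{the:main} thus also supplies the verification deferred
in~\cite{Lehmann}.

\subsection{THE CONVERSE AND NULL EVENTS}

Section~3 of~\cite{Lehmann} states that, conversely, the relation defined by a
structure satisfying (Q1)--(Q6) is a g.q.p. The proof of Lemma~13 there invokes
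the following property.
\begin{description}
\item[(N)] If $A\subseteq B$ and $B$ is null, then $A$ is null.
\end{description}
With (Q5) restricted to non-null events, as it is displayed in~\cite{Lehmann},
this property has to be assumed. Take $S=\{a,b,t\}$ and $F=\{0,1\}$. Given an
event containing $t$, compare acts by their values at $t$. Given $\{b\}$, compare
them by their values at $b$. Let the other three events be null. Postulates (Q1),
(Q2), (Q5) and (Q6) are clear. For disjoint $A,B$, the relation $\leq_{A\cup B}$
is one of $\leq_A$ and $\leq_B$, which gives (Q3) and (Q4). Yet
$\{b\}\leq\{a,b\}\leq\emptyset$ and $\{b\}\not\leq\emptyset$, so the relation
defined is not transitive.

The structure of Theorem~\ref{the:main} satisfies (N), since its null events are
those with $D\leq\emptyset$. With (N), the characterization is exact.

\begin{theorem}
\label{the:iff}
A relation on events is a g.q.p.\ iff it is defined by a preference structure
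satisfying (Q1)--(Q6) and (N).
\end{theorem}

\begin{proof}
Only the ``if'' part remains. By (Q1) and (Q2), $\leq_A$ depends only on the
values of acts on $A$. For $d<c$, we always have $d\leq_A c$, and $c\leq_A d$
holds only for null $A$. We write $w_A$ for $w_A^{c,d}$, and $D\equiv R$ when
$\leq_D$ and $\leq_R$ coincide. By (Q2)--(Q4), if $R\subseteq D$ and $f=_R g$,
then
\begin{equation}
\label{eq:conv}
f\leq_D g \iff f\leq_{D-R} g \ \text{ or } \ D\equiv R .
\end{equation}
We claim that, for $R\subseteq D$,
\begin{equation}
\label{eq:equiv}
D\leq R \iff D\equiv R .
\end{equation}
Apply \eqref{eq:conv} to $w_D$ and $w_R$. By (Q6), it shows that $D\leq R$ iff
$D-R$ is null or $D\equiv R$. If $D-R$ is null, then (Q3) and (Q4) give
$D\equiv R$, unless $D\equiv D-R$. In that case $D$ is null, so is $R$ by (N),
and again $D\equiv R$. This proves \eqref{eq:equiv}.

Reflexivity follows from (Q2), and (G4) from $d\leq_A c$. For transitivity, let
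$A\leq B\leq C$, put $D=A\cup B\cup C$ and $R=B-(A\cup C)$, and fix $d<c$. By
\eqref{eq:conv}, $w_A\leq_D w_B\leq_D w_C$. By (Q1) and \eqref{eq:conv},
$w_A\leq_{A\cup C}w_C$ or $D\equiv R$. In the second case $w_B\leq_R w_C$, that
is, $c\leq_R d$. Then $R$, $D$ and $A\cup C$ are null, and
$w_A\leq_{A\cup C}w_C$ holds anyway.

For $D$ disjoint from $A\cup B$, \eqref{eq:conv} and \eqref{eq:equiv} give
\[
A\cup D\leq B\cup D \iff A\leq B \ \text{ or } \ A\cup B\cup D\leq D .
\]
This yields (G1), and with it Lemma~\ref{le:basic}(a), whose proof used only (G1)
and (G4). The second alternative therefore implies $B\cup D\leq D$, which yields
(G2).

Finally, under the hypotheses of (G3), $A\cup B\equiv A$ by \eqref{eq:equiv}. So
$A\leq B$ gives $c\leq_A d$ for a pair $d<c$. Hence $A$, $A\cup B$ and $B$ are
null, and $B\leq\emptyset$.
\end{proof}

\end{document}
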